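# Decomposable Lagrangians and the BRAID invariant: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tovstopyat-Nelip proved that a decomposable Lagrangian cobordism in a Weinstein cobordism induces a map on knot Floer homology that preserves the Legendrian invariant. We give a short direct proof. The two ends of a pinch are resolutions of one Legendrian link with a double point. One explicit isotopy braids this singular link, after which the two ends differ by a positive half twist. Their Heegaard diagrams then differ only in two basepoints, and the required map multiplies each generator by $1$ or $U$. We also show that, for links, the $U$-variables must be identified before taking homology.

## 1. Introduction

Links are oriented, contact 3-manifolds are closed and cooriented, and $\mathbb F=\mathbb Z/2$. A *decomposable Lagrangian cobordism in a Weinstein cobordism* [TN, §7] is a stack of elementary pieces. Read from the negative end to the positive end, each piece is one of the following:

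- a Legendrian isotopy;
- the *birth* of a $tb=-1$ unknot in a Darboux ball disjoint from the link;
- a *pinch*: in a Darboux ball, two facing cusps of the front are replaced by two disjoint strands, compatibly with orientations;
- a Weinstein handle of index $0$, $1$ or $2$, attached away from the link.

Let $t^-(L)$ and $\widehat t(L)$ be the BRAID invariants [BVV] of the transverse push-off $L_+$ of a Legendrian link $L$. Let $cHFK^-$ be collapsed link Floer homology, in which the variables of the different components are identified in the chain complex. For a knot, $cHFK^-=HFK^-$.

**Theorem.** *Suppose that a Weinstein cobordism contains a decomposable Lagrangian cobordism from a Legendrian link $L_1\subset(Y_1,\xi_1)$ to a Legendrian link $L_2\subset(Y_2,\xi_2)$. Then there is an $\mathbb F[U]$-linear map*
$$cHFK^-(-Y_2,L_2)\to cHFK^-(-Y_1,L_1)$$
*taking $t^-(L_2)$ to $t^-(L_1)$. Moreover, if $\widehat t(L_1)\neq0$, then $\widehat t(L_2)\ne0$.*

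For knots this is exactly the main theorem of [TN], Theorem 1.1. For links it is [TN, Theorem 7.3] with one correction. That statement identifies the variables after taking homology, and Section 6 gives a counterexample to it in that form. As in [TN], the map is not claimed to be canonical.

### Earlier results

Concordances were treated by Baldwin and Sivek [BS] and by Golla and Juhász [GJ]. Contact surgery in a knot complement was treated by Ozsváth and Stipsicz [OSt]. Baldwin, Lidman and Wong [BLW] proved the hat statement in the standard $\mathbb R^3$, using grid diagrams.

The general proof in [TN] braids curves on a page using push maps. It shows that the result is independent of choices, using Markov moves and sequences of disjoint arcs, and identifies it with the push-off by stabilizing the open book. It then verifies mapping class relations on a pair of pants and applies the comultiplication theorem of [TN2].

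A second route goes through Juhász, Miller and Zemke [JMZ, Theorem 1.2]. They show that the link Floer TQFT map of a suitably decorated ascending surface with positive critical points preserves the transverse invariant. Martin, Petkova and Winkeler [MPW] observed, in the standard setting, that decomposable cobordisms deform to such surfaces.

### What is new

The main difficulty is the pinch, and we treat it in two elementary steps.

1. Lemma 5 braids a Legendrian link, possibly with a double point, by an explicit isotopy. As in [TN, §3], we push fingers to the binding. Here the isotopy is transverse throughout, so no uniqueness or identification theorem is needed. Allowing the double point gives the half twist without any mapping class relation (Corollary 6).
2. Lemma 2 gives the half-twist map by a formula, without counting holomorphic curves. It adapts the saddle maps of grid homology ([Sa], [OSS, §8.3]) to open book diagrams.

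The proof uses no comultiplication theorem, link cobordism TQFT or ascending surfaces. For $2$-handles we use the classical small-triangle argument of [HKM, Ba], which also underlies [TN2]. We include it in full.

## 2. Background

### The invariant

An open book with binding $B$ and fibration $\theta\colon Y\setminus B\to S^1$ *supports* $\xi$ if $\xi$ has a contact form $\lambda$, positive on $B$, whose Reeb field $R$ satisfies $d\theta(R)>0$. A *transverse braid* is a link in $Y\setminus B$ on which both $\lambda$ and $d\theta$ are positive. It has a *presentation* $(S,P,g)$. Here $S$ is a closed page, $P$ is its intersection with the link, and $g$ is the return map of $(S,P)$, equal to the identity near $\partial S$.

A *basis* is a set of disjoint properly embedded arcs $a_i$ that cut $S$ into disks, each containing one point of $P$. Push the endpoints of $a_i$ forward along $\partial S$ to get an arc $b_i$ meeting $a_i$ once. On $\Sigma=S_{1/2}\cup-S_0$ put
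$$\alpha_i=a_i\cup a_i,\qquad \beta_i=b_i\cup g(b_i),\qquad \mathbf w=P\subset S_{1/2},\qquad \mathbf z=P\subset S_0 .$$
The complex $CFK^-(\Sigma,\boldsymbol\beta,\boldsymbol\alpha,\mathbf w,\mathbf z)$ is free over $\mathbb F[U_p:p\in P]$. Its differential counts disks that avoid $\mathbf w$, and the $U_p$ record their multiplicities at $\mathbf z$. The points $a_i\cap b_i\subset S_{1/2}$ form a cycle $\mathbf x$.

Choose one point of $P$ on each link component and set its variable equal to $U$. This gives the collapsed complex $cCFK^-$, whose quotient by $U$ is $\widehat{CFK}$. The classes of $\mathbf x$ in these two complexes are $t^-$ and $\widehat t$.

If $Y$ is disconnected, take the tensor product of the complexes over $\mathbb F[U]$. To each component of $Y$ that misses the link, add an auxiliary standard unknot. That component then contributes $\widehat{CF}\otimes\mathbb F[U]$ and its contact class [HKM], in agreement with the convention of [TN].

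### Standard inputs

We use the following four facts.

**(I) Invariance** [BVV, Theorem 3.1 and its proof]. Any two presentations of a transverse link are joined by a sequence of presentations in which consecutive collapsed complexes are homotopy equivalent over $\mathbb F[U]$, by maps preserving $[\mathbf x]$.

**(V) Variables** [OSz, OSS]. If $p$ and $q$ lie on the same link component, then $U_p+U_q=\partial H+H\partial$ on $CFK^-$, where $H$ is linear in all the variables.

**(G) Ribbons** ([Gi]; see also [Et, Av]). Every Legendrian graph is contained in a Legendrian graph $G$ whose ribbon $S$ is a page of a supporting open book. The ribbon is a thickening of $G$, made of disks at the vertices and bands along the edges. Over the middle of each edge it is a *standard band*: a square $[-1,1]^2\ni(x,y)$ that meets $G$ in $\{y=0\}$ and $\partial S$ in $\{y=\pm1\}$, and on which $\lambda$ is a positive multiple of $y\,dx$.

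**(H) Handles** [Ga, vK]. A Weinstein $1$-handle with feet on the binding attaches a band to the page and extends the monodromy by the identity. A $2$-handle along a Legendrian knot $K$ in a page composes the monodromy with the right-handed Dehn twist $\tau_K$. In both cases the contact structure and the open book change only in an arbitrarily small neighbourhood of the attaching sphere.

### One variable suffices

Consider free $\mathbb F[U]$-complexes with a distinguished cycle. Write $C\succeq C'$ if some $\mathbb F[U]$-linear chain map $C\to C'$ preserves the distinguished homology class. Write $C\sim C'$ if also $C'\succeq C$.

Let $C(g)$ be $CFK^-$ with *all* its variables set equal to $U$, and with distinguished cycle $\mathbf x$.

**Lemma 1.** $C(g)\sim cCFK^-$.

*Proof.* We pass from $cCFK^-$ to $C(g)$ by successively dividing by elements $v=U_p+U$. At each step we have a free complex $D$ over a polynomial ring $\mathcal R[v]$, with $U\in\mathcal R$, and $v=\partial H+H\partial$ by (V). The quotient map gives $D\succeq D/v$.

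Let $i\colon D/v\to D$ be the $\mathcal R$-linear map fixing the generators. Then $\partial i+i\partial=vj$, where $j$ is a chain map and $j(\mathbf x)=0$. So $i+Hj$ is a chain map fixing $\mathbf x$. ∎

By (I), the $\sim$-class of $C(g)$ depends only on the transverse link. We write $C(L)$ for the class belonging to $L_+$.

## 3. Three changes of presentation

**Lemma 2 (half twist).** *If $\sigma$ is the right-handed half twist along an arc joining $p,q\in P$, then $C(\sigma g)\succeq C(g)$.*

*Proof.* Let $Q\subset S$ be a rectangle that has the arc as a diagonal and contains no other point of $P$. Label its corners $p,p',q,q'$ counterclockwise. Choose a basis in which $a_1$ crosses $Q$ as shown and the other arcs miss $Q$. (Take a basis with $Q$ regarded as a single marked point, and add $a_1$.)

```
      q +-------------+ p'
        |             |
   -----+-------------+----->  a_1
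        |             |
     q' +-------------+ p
```

Isotope $g$, relative to $P$, so that the arcs $g(b_i)$ miss the two vertical sides. This is done by pushing them off the unmarked ends $p'$ and $q'$.

The half twist moves $p$ and $q$ counterclockwise halfway around $\partial Q$. Thus $\sigma=\sigma_h\sigma_v$, where $\sigma_v$ slides $p,q$ to $p',q'$ along the vertical sides, and $\sigma_h$ slides $p',q'$ to $q,p$ along the horizontal sides. The map $\sigma_v$ fixes every $g(b_i)$, and $\sigma_h$ fixes every $a_i$.

Apply $\sigma_h^{-1}$ to the half $S_0$ of the diagram of $\sigma g$. The result is the diagram of $g$, except that the points $p,q$ of $\mathbf z$ have been replaced by $p',q'$. Call this new set $\mathbf z'$. The two complexes now have the same generators and count the same disks. Only the powers of $U$ differ.

Let $e(\mathbf y)\in\{0,1\}$ be the number of points of a generator $\mathbf y$ in $Q\subset S_0$. Let $D$ be a domain from $\mathbf y$ to $\mathbf y'$. With $S_0$ oriented as $S$, the $\alpha$-part of $\partial D$ runs from $\mathbf y$ to $\mathbf y'$, because both the orientation of $\Sigma$ and the usual order of the curves have been reversed. Its multiplicity along $a_1$ is $n_{p'}-n_p$ at the right side of $Q$, and $n_q-n_{q'}$ at the left side. The first minus the second is therefore $e(\mathbf y)-e(\mathbf y')$. That is,
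$$n_{\mathbf z'}(D)+e(\mathbf y')=n_{\mathbf z}(D)+e(\mathbf y).$$
Hence
$$\mathbf y\longmapsto U^{e(\mathbf y)}\,\mathbf y$$
is a chain map $C(\sigma g)\to C(g)$. It fixes $\mathbf x$, which lies in $S_{1/2}$. ∎

**Lemma 3 (band).** *Attach a band to $S$, and extend $g$ by the identity to a map $g^+$. Then $C(g^+)\sim C(g)$.*

*Proof.* Add the cocore $a_0$ of the band to a basis of $S$. The curves $\alpha_0$ and $\beta_0$ meet only each other, in two points, and they bound two thin bigons. The regions on either side of this pair contain points of $\mathbf w$. So every domain avoiding $\mathbf w$ is the disjoint union of a domain for $g$ and multiples of the bigons.

The two bigons cancel in the differential. Thus $C(g^+)$ is the direct sum of two copies of $C(g)$, and $\mathbf x$ is the distinguished cycle of one of them. ∎

**Lemma 4 (Dehn twist).** *Let $S$ be a thickening of a graph $G$, and let $K\subset G$ be an embedded circle missing $P$. Then $C(g\tau_K)\succeq C(g)$.*

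*Proof.* Choose a maximal forest in $G$ that contains all but one edge of $K$, and take the arcs dual to the edges outside the forest. Each marked point can be joined to $\partial S$ avoiding $K$ and these arcs. Cutting off marked points along such paths gives a basis in which $a_1$ meets $K$ once and the other arcs miss $K$.

Let $c_i$ be a further push-off of $b_i$, and put $\gamma_i=c_i\cup g\tau_K(c_i)$. Then $(\Sigma,\boldsymbol\gamma,\boldsymbol\alpha)$ is the diagram of $g\tau_K$. Call its distinguished cycle $\mathbf x'$.

Since the twist is right-handed, we may take $\tau_K(c_1)$ disjoint from $b_1$. Then $\beta_1$ meets $\gamma_1$ once. For $i>1$, the curves $\beta_i$ and $\gamma_i$ bound two cancelling bigons. All other regions of $(\Sigma,\boldsymbol\beta,\boldsymbol\gamma)$ meet $\mathbf w$. So the generator $\Theta=\{b_i\cap c_i\}\subset S_{1/2}$ is a cycle.

Count triangles in $(\Sigma,\boldsymbol\beta,\boldsymbol\gamma,\boldsymbol\alpha)$ that avoid $\mathbf w$ and have a corner at $\Theta$, with weight $U^{n_{\mathbf z}}$. Given admissibility, which we check below, this defines a chain map $C(g\tau_K)\to C(g)$.

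In $S_{1/2}$, the arcs $a_i,b_i,c_i$ bound a small triangle $\Delta_i$. Around it lie four thin strips and two regions meeting $\mathbf w$. Let $D\geq0$ be a domain avoiding $\mathbf w$, with corners $\Theta,\mathbf x',\mathbf y$. Denote its multiplicities by

- $d$ on $\Delta_i$;
- $r$ and $s$ on the strips across the $c$-side and the $a$-side of $\Delta_i$;
- $r'$ and $s'$ on the strips opposite $\Delta_i$ at $b_i\cap c_i$ and at $a_i\cap b_i$.

The corner conditions at the three vertices are
$$d-r-s=1,\qquad d+r'-r=1,\qquad d+s'-s=\varepsilon,$$
where $\varepsilon=1$ if $\mathbf y$ contains $a_i\cap b_i$, and $\varepsilon=0$ otherwise. Hence $r'+s=0$ and $r+s'=\varepsilon-1\le0$. So all four strips have multiplicity zero, and $d=\varepsilon=1$.

It follows that $\mathbf y=\mathbf x$, and that $D-\sum\Delta_i$ is a periodic domain vanishing on $S_{1/2}$. Every curve meets $S_{1/2}$, so $D=\sum\Delta_i$. This domain has a unique holomorphic representative, so $\mathbf x'\mapsto\mathbf x$.

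The same equations with zero right-hand sides show that a nonnegative periodic domain avoiding $\mathbf w$ vanishes. This is the required admissibility. ∎

## 4. Braiding a Legendrian link with a double point

Let $\Lambda\subset(Y,\xi)$ be a Legendrian link, embedded except possibly for one double point $o$ at which the two tangent vectors are independent. Let $K$ be a Legendrian knot disjoint from $\Lambda$, or the empty set. Apply (G) to $\Lambda\cup K$ to obtain $G,S,B,\theta,\lambda$ and $R$, with $S$ the page $\theta=0$.

**Lemma 5.** *There is a smooth isotopy $\psi_s$ of $Y$, $0\le s\le1$, starting at the identity and fixing a neighbourhood of $K$, such that $\psi_1(\Lambda)$ misses $B$ and the forms*
$$\psi_1^*d\theta\qquad\text{and}\qquad \lambda_s=\frac{\psi_s^*\lambda-\lambda}{s}\quad(0\le s\le1)\tag{$*$}$$
*are positive on $\Lambda$. Here $\lambda_0$ is the limit as $s\to0$.*

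*Proof.* **Step 1: touch the binding.** For each edge of $G$ in $\Lambda$, take its standard band. Using the symmetry $(x,y)\mapsto(-x,-y)$, arrange that $x$ increases along $\Lambda$. Near the point $(0,1)\in B$, extend $x$ to coordinates $(u,v,x)$ on $Y$ in which $\theta=\arg(u+iv)$.

Choose a bump function $\phi\colon[-1,1]\to[0,1]$ that is positive exactly on $(-\frac12,\frac12)$ and equals $1$ only at $0$. Require its graph to be the parabola $u=x^2$, $v=0$ near $x=0$. Let $\Phi_s$ be an isotopy of $Y$ that sends $(x,0)$ to $(x,s\phi(x))$ in each band, and that fixes the rest of $\Lambda$ and a neighbourhood of $K$.

Let $A$ be the part of $\Lambda$ that does not move. It consists of closed arcs, each passing once through a vertex of $G$. On each band, $\Phi_s^*\lambda/s$ restricts to $\Lambda$ as a positive multiple of $\phi\,dx$. So for all $s\in[0,1]$,
$$\Phi_s^*\lambda/s\ge0\ \text{ on }\Lambda,\quad\text{with equality exactly on }A.\tag{1}$$
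The curve $\Lambda'=\Phi_1(\Lambda)$ lies in $S$, and it touches $B$ once between any two consecutive arcs of $A$.

**Step 2: tilt off the page.** We choose a vector field $X$ along $\Lambda'$ such that $h=d\theta(X)$ has positive derivative away from the touching points.

- On each arc of $A$, take a parameter $t$ that vanishes at the vertex, and put $X=e^{Nt}R$. The two definitions at $o$ agree. For large $N$, the function $h=e^{Nt}d\theta(R)$ has $h'>0$. By Cartan's formula,
$$\mathcal L_X\lambda=d(e^{Nt})>0\ \text{ on }A.\tag{2}$$
- On a neighbourhood in $Y$ of each touching point, put $X=-\partial_u-x\,\partial_v$. Along $\Lambda'$ this gives $h=-1/x$.
- Thus $h$ tends to $-\infty$ just after each touching point, and to $+\infty$ just before the next. After shrinking these neighbourhoods, we can therefore fill the remaining gaps keeping $h'>0$.

Extend $X$ to $Y$ so that it vanishes near $K$, and let $\Psi_\epsilon$ be its flow. Near a touching point, $\Psi_\epsilon(\Lambda')$ is the curve $u=x^2-\epsilon$, $v=-\epsilon x$. For $\epsilon>0$ it satisfies
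$$u\,dv-v\,du=\epsilon(x^2+\epsilon)\,dx>0 .$$
On the compact remainder of the curve, the derivative of $\theta$ is $\epsilon h'+O(\epsilon^2)$. So for small $\epsilon>0$, the curve $\Psi_\epsilon(\Lambda')$ misses $B$ and $d\theta$ is positive on it.

Put $\psi_s=\Psi_{\epsilon s}\circ\Phi_s$. On $\Lambda$, uniformly in $s\in[0,1]$,
$$\lambda_s=\Phi_s^*\lambda/s+\epsilon\,\Phi_s^*\mathcal L_X\lambda+O(\epsilon^2).$$
By (1) and (2), the first term is nonnegative, and the second is positive wherever the first vanishes. By compactness, $\lambda_s>0$ on $\Lambda$ for all $s$ once $\epsilon$ is small. ∎

Now let $L$ be any embedded Legendrian link, disjoint from $K$, on which the forms $(*)$ are positive. Then $\psi_s(L)$ is transverse for every $s>0$. For small $s$ it is a transverse push-off of $L$. Indeed, in a standard neighbourhood $(S^1\times\mathbb R^2,\ dz-y\,dx)$ of a component, the positively transverse graphs form the convex set $z'(x)>y(x)$, which contains the usual push-off. Therefore

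$$\psi_1(L)\text{ is a transverse braid, transversely isotopic to }L_+\text{ in }Y\setminus K.\tag{3}$$

**Corollary 6.** *If $L_2$ is obtained from $L_1$ by a pinch, then their push-offs have presentations $(S,P,g)$ for $L_1$ and $(S,P,\sigma g)$ for $L_2$, where $\sigma$ is a right-handed half twist.*

*Proof.* We use the description of a pinch by a short Reeb chord [EHK]. In a Darboux ball with $\xi=\ker(dz-y\,dx)$, consider pairs of Legendrian strands
$$y\longmapsto\big(\pm f(y),\ y,\ \pm k(y)\big),\qquad k'=yf'.$$
Up to Legendrian isotopy, for any small $\delta>0$,

- $L_1$ is given by $f=\sqrt{y^2+\delta^2}$ and $k(0)=0$, whose front is two facing cusps;
- $L_2$ is given by $f=y$ and $k(0)=\delta$, whose front is $z=\pm(x^2/2+\delta)$.

All strands are oriented by increasing $y$. The other orientation reduces to this one by the contactomorphism $(x,y,z)\mapsto(-x,-y,z)$.

As $\delta\to0$, both pairs converge to the pair $(\pm y,y,\pm y^2/2)$, smoothly away from the origin $o$. Cut off the perturbations near the boundary of the ball. Then $L_1$ and $L_2$ converge to one Legendrian link $\Lambda$ with a double point at $o$. Apply Lemma 5 to $\Lambda$.

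The forms $(*)$ make up a compact family. At $o$ they are positive on both vectors $(\pm1,1,0)$, and hence on the segment joining them. The tangent vectors of $L_1$ and $L_2$ are $(\pm f',1,\pm yf')$ with $|f'|\le1$, so near $o$ they are close to this segment, uniformly in $\delta$. Away from $o$ they converge to tangent vectors of $\Lambda$. Hence, for small $\delta$, the forms $(*)$ are positive on both links, and (3) applies to both.

It remains to compare the two braids. Put $\vartheta=\theta\circ\psi_1$. Since $\partial_y\vartheta>0$ at $o$, the functions $(x,\vartheta,z)$ are positively oriented coordinates on a small box around $o$. Outside the box, the braids are $C^1$-close. Inside it, project along $z$ to get braid diagrams.

The strands of $L_1$ lie in $x>0$ and in $x<0$, so they do not cross. The strands of $L_2$ cross once, because $x$ increases on one and decreases on the other. The first has $z>0$ and the second has $z<0$, so the crossing is positive. ∎

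## 5. Proof of the Theorem

It suffices to prove that $C(L_2)\succeq C(L_1)$. Lemma 1 then gives a chain map of collapsed complexes preserving $[\mathbf x]$. On homology this is the required map. Modulo $U$ it takes $\widehat t(L_2)$ to $\widehat t(L_1)$, which gives the hat statement.

Since $\succeq$ is transitive, we may consider one elementary piece at a time.

*Legendrian isotopy.* The transverse type does not change.

*Pinch.* Apply Corollary 6 and Lemma 2.

*$2$-handle along $K$.* Apply Lemma 5 with $\Lambda=L_1$. By (3) and (H), the two push-offs have presentations $(S,P,g)$ and $(S,P,g\tau_K)$. Apply Lemma 4.

*$0$-handle.* This adds a standard $S^3$ containing an auxiliary unknot. Its presentation is a disk with one marked point, and its complex is $\mathbb F[U]\,\mathbf x$. Tensoring with this complex changes nothing.

*$1$-handle.* Move the feet to the binding, in the complement of the braid. By (H) and Lemma 3, $C(L_2)\sim C(L_1)$.

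*Birth.* This has the same effect on the pair $(Y,L)$ as adding a standard $S^3$ containing an unknot and joining it to $Y$ by a $1$-handle. By the last two cases, $C(L_2)\sim C(L_1)$. This equivalence also lets us discard an auxiliary unknot as soon as its component of $Y$ contains another link component. ∎

## 6. Why the link version needs the collapsed complex

Theorem 7.3 of [TN] is stated for the quotient of homology $HFK^{=}=HFK^-/(U_i-U_j)$. For knots this is $cHFK^-$. For links, the statement fails with that definition.

Let $L_2\subset S^3$ have the following front, read from left to right: two left cusps, one above the other; a crossing of the two branches of each cusp; two nested right cusps. This is an unknot with $tb=-4$. Orient it so that its push-off has $sl=-3$.

Replace the two middle strands, just left of the crossings, by two facing cusps. The result $L_1$ is a negative Hopf link whose push-off has $sl=-4$, and $L_2$ is obtained from it by a pinch.

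For an $m$-component link in the standard $S^3$, the class $t^-\in HFK^-$ is nonzero and has total Alexander grading $(sl+m)/2$ ([OST], [BVV]). So both classes have grading $-1$. In particular, $t^-(L_2)$ is $U$ times the generator of $\mathbb F[U]$.

The group $HFK^-(-S^3,L_1)$ is that of the positive Hopf link. Its standard complex [OSz] has generators $a,b,c,d$ in gradings $1,0,0,-1$, with $\partial b=U_1a$ and $\partial c=U_2a$. The part in grading $0$ is spanned by $b,c,U_1a,U_2a$, and it is acyclic. Each $U_i$ lowers the grading by one, so
$$t^-(L_1)\notin U_1\,HFK^-+U_2\,HFK^-.$$
Thus the image of $t^-(L_1)$ in $HFK^{=}$ is not divisible by $U$, and no $\mathbb F[U]$-linear map takes $t^-(L_2)$ to it.
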